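\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rp}{\rho_\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Bismut Formula and Propagation of Chaos for Killed DDSDEs with Distribution Dependent Noise on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
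By means of a bilinear gradient estimate for Dirichlet semigroups whose constant does not depend on the domain, a Bismut formula is obtained for killed distribution dependent SDEs. The domain is an arbitrary open set, and the drift may be singular up to the boundary. The noise may depend on the state and on the distribution of the survivors, including their total mass. For $C^2$ interactions and initial distributions of finite entropy and first moment, the killed $N$-particle system is shown to converge with mean square error $O(N^{-1}\log N)$, uniformly over all open sets.
\end{abstract}

\section{Introduction}

A Bismut formula writes the derivative of $\E[f(X_t)]$ in the initial datum as the expectation of $f(X_t)$ times a weight which does not depend on $f$. It goes back to \cite{Bi}. The martingale proof of \cite{EL} was localized in \cite{Th,TW}, which made the formula available for Dirichlet semigroups. Singular drifts on $\R^d$ are treated in \cite{XXZZ,W23b}.

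For distribution dependent SDEs (DDSDEs) on $\R^d$, formulas for the intrinsic derivative are found in \cite{RW,W23b,HW,R26}. Distribution dependent noise is harder, because changing the initial distribution then changes the quadratic variation, and Girsanov's theorem does not apply. On the whole space, see \cite{CM,CF} for regular coefficients and \cite{MR} for the extrinsic derivative.

Nonlinear Dirichlet problems lead to killed DDSDEs. Let $D\subset\R^d$ be a nonempty open set, $\rp(x):={\rm dist}(x,D^c)$, and let $\mathscr P_D$ be the set of sub-probability measures on $D$. For a $d$-dimensional Brownian motion $W$, consider
\begin{equation}\label{E}
\mathrm dX_t=b_t(X_t,\mu_t)\dd t+\sigma_t(X_t,\mu_t)\dd W_t,\qquad \mu_t=\P(X_t\in\cdot\,,\ t<\tau),\qquad t\in[0,T],
\end{equation}
where $\tau:=\inf\{t:X_t\notin D\}$. The coefficients are measurable and defined for all $x\in\R^d$, and we let $X$ run on after $\tau$, which does not affect $\mu_t$. We write $P_t^{D*}\gamma:=\mu_t$ when $\mu_0=\gamma\in\mathscr P_D$. Any mass missing from $\gamma$ is discarded. For a finite signed measure $\eta$ on $D$, let
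\begin{align*}
\|\eta\|_{var}&:=\sup\{|\eta(f)|:\ |f|\le1\},\\
\|\eta\|_{BL}&:=\sup\{|\eta(f)|:\ f\in C^1(\R^d),\ |f|\le 1,\ |\nabla f|\le1\},\\
\|\eta\|_{\rho}&:=\sup\{|\eta(f)|:\ f\in C^1(D),\ |f|\le1,\ (\rp\wedge1)|\nabla f|\le1\}.
\end{align*}

Let us recall what is known about \eqref{E}. The equation is studied in \cite{W23a}. There, distribution dependent noise is allowed on $C^2$ domains, under a Lipschitz condition in a Wasserstein distance $\hat{\mathbb W}_1$ for which the boundary is a reservoir of mass. This distance is dominated by $\|\cdot\|_{BL}$ and does not control the surviving mass $\mu_t(D)$. For distribution free noise and a boundary of class $C^{2+\alpha}$ at least, Wang and Zhao \cite{WZ} prove
\begin{equation}\label{WZ}
\|P_t^{D*}\gamma-P_t^{D*}\bar\gamma\|_{var}\le\frac{c(D)}{\sqrt t}\,\hat{\mathbb W}_1^\rho(\gamma,\bar\gamma).
\end{equation}
Here $\hat{\mathbb W}_1^\rho$ is the truncated Wasserstein distance of the metric $(\rp\wedge1)^{-2}\mathrm dx^2$, so that $\|\gamma-\bar\gamma\|_\rho\le2\hat{\mathbb W}_1^\rho(\gamma,\bar\gamma)$. Their Bismut formula concerns the linear Dirichlet semigroup, and they point out that none was known for killed DDSDEs. Convergence of killed particle systems is proved in \cite{HL,La18,CGL} for models in which the volatility of each particle does not depend on the other particles.

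In this paper we obtain the following results for distribution dependent noise. Nothing is assumed on $D$, and no constant depends on $D$.
\begin{enumerate}
\item[(i)] The estimate \eqref{WZ} holds with $\|\gamma-\bar\gamma\|_\rho$ on the right, for drifts singular up to the boundary and coefficients which may depend on $\mu_t(D)$ (Theorem \ref{TG}).
\item[(ii)] The map $\gamma\mapsto P_t^{D*}\gamma$ has intrinsic and extrinsic derivatives in total variation, and they are given by a Bismut formula (Theorem \ref{TB}).
\item[(iii)] The empirical measure $\mu_t^N$ of the survivors in the $N$-particle system satisfies
$$\sup_{t\le T}\ \sup_{|f|\le1}\E|\mu_t^N(f)-\mu_t(f)|^2\le C\,\frac{\log N}N$$
(Theorem \ref{TP}). Up to the logarithm, this is the rate for independent particles.
\end{enumerate}

These problems share one obstacle. A change of the diffusion matrix acts on the Hessian of the Dirichlet semigroup, for which an arbitrary open set offers no estimate. Coupling does not help, since two nearby paths may have very different exit times. For (i) and (ii), we move one derivative to the density and bound the product of the two gradients by an argument in the spirit of Wiener's criterion. For (iii), the natural quantity is the Fisher information of the particle system, which killing makes infinite. We perturb the labels ``alive/dead'' by a tiny noise. This turns killing into a resampling of labels and reduces the Fisher information to $O(\log N)$ per particle.

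To measure singularities, fix $p_*,q_*\in(2,\infty)$ with $d/p_*+2/q_*<1$ and, as in \cite{XXZZ}, let
$$\|H\|_{\tilde L}:=\sup_{z\in\R^d}\Big(\int_0^T\|H_t\one_{B(z,1)}\|_{L^{p_*}}^{q_*}\dd t\Big)^{1/q_*}.$$
Section 2 deals with linear Dirichlet semigroups. Results (i) and (ii) are proved in Section 3, and (iii) in Section 4.

\section{Estimates for Dirichlet semigroups}

In this section the coefficients do not depend on the distribution. Let
$$a:=\sigma\sigma^*,\qquad\beta:=b-\tfrac12\dv a,\qquad L_s:=\tfrac12\dv(a_s\nabla)+\beta_s\cdot\nabla .$$
\begin{enumerate}
\item[\bf(A)] \emph{For some $K\ge1$ and $\alpha\in(0,1)$,}
$$K^{-1}I\le a\le KI,\qquad\|\sigma_t(x)-\sigma_t(y)\|\le K|x-y|^\alpha,\qquad\big\||b|+\|\nabla\sigma\|\big\|_{\tilde L}\le K.$$
\end{enumerate}
Unless stated otherwise, constants depend only on $d,T,K,\alpha,p_*,q_*$. We set $\sigma=I$ and $b=0$ for times outside $[0,T]$. Let $\P_{s,x}$ be the law of the diffusion started from $x$ at time $s$, let $P_{s,t}$ be its semigroup, and let
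$$P^D_{s,t}f(x):=\E_{s,x}[\one_{\{t<\tau\}}f(X_t)].$$
Its adjoint is denoted by $P^{D*}_{s,t}$. Functions on $D$ are extended by zero.

\subsection{Preliminaries}

We use the following standard facts. Write $g_\lambda(t,x):=t^{-d/2}{\rm e}^{-|x|^2/(\lambda t)}$.

\smallskip\noindent{\bf(F1)} The SDE is strongly well-posed. For every $j\ge1$, the derivative $\nabla_vX^x$ in the initial point exists in $L^j(\Omega\to C([0,T];\R^d))$, with norm at most $c(j)|v|$. See \cite[Theorem 1.1]{XXZZ} and \cite[Theorem 2.1]{W23b}.

\smallskip\noindent{\bf(F2)} For some $\lambda\ge1$, the transition density satisfies
$$\lambda^{-1}g_{1/\lambda}(r-s,y-z)\le\Gamma(s,y;r,z)\le\lambda g_\lambda(r-s,y-z),\qquad s<r.$$
On $[0,T]$ this follows from Zvonkin's transform \cite{XXZZ} and \cite[Theorem 1.2]{MPZ}. It extends to all times by the Chapman--Kolmogorov equation.

\smallskip\noindent{\bf(F3)} There is $\epsilon>0$ with the following property. If $\partial_sw=L_s^*w$ in $(s_0-4R^2,s_0)\times B(y,2R)$ and $\ell\le R^2\le T$, then the mean of $|\nabla w|^2$ over $(s_0-\ell,s_0)\times B(y,\sqrt\ell)$ is at most $c\ell^{-1}(\ell/R^2)^{2\epsilon}\sup w^2$. The same holds, with time reversed, when $(\partial_s+L_s)w=0$. This is H\"older continuity \cite{AS} combined with Caccioppoli's inequality.

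Moreover, for measurable $|f|\le1$, the function $u_s=P^D_{s,t}f$ and its gradient are locally H\"older continuous on $[0,t)\times D$, uniformly in $f$ and in the coefficients, and $\mathrm du_s(X_s)=\la\sigma_s^*\nabla u_s(X_s),\mathrm dW_s\ra$ before $t\wedge\tau$. This follows from Zvonkin's transform and interior Sobolev estimates \cite{Kr}.

\smallskip\noindent{\bf(F4)} On a time interval $J$, define the energy norm by
$$\|w\|_{\mathscr E}^2:=\sum_{z\in\mathbb Z^d}\sup_{s\in J}\|w_s\|^2_{L^2(z+[0,1]^d)}+\|\nabla w\|^2_{L^2(J\times\R^d)}.$$
Sobolev's inequality gives $\|Hw\|_{L^2}\le c|J|^\epsilon\|H\|_{\tilde L}\|w\|_{\mathscr E}$. Hence the forward and backward Dirichlet problems with $L^2$ data have unique solutions of finite energy in $L^2(J;H_0^1(D))$. These converge in energy norm when the data converge in $L^2$, $a_n\to a$ a.e.\ and $\beta_n\to\beta$ in $L^{q_*}(L^{p_*}_{loc})$, with uniform bounds. They converge in $L^2(J;H^1)$ when $D_n\uparrow D$.

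Now exhaust $D$ by smooth bounded open sets, and on each of them mollify $(a,b)$. The Dirichlet semigroups converge pointwise on continuous functions, as in \cite[Section 2.2]{WZ} for the mollification and by monotonicity for the exhaustion. Therefore $P^D_{\cdot,t}f$ with $f\in L^2(D)$ and, away from time $r$, the density of $P^{D*}_{r,\cdot}\gamma$ are these variational solutions. Their gradients are a.e.\ limits of the approximating gradients along subsequences. We speak of the \emph{smooth case} when $D$ is smooth and bounded, the coefficients are smooth, and $f\in C_c^\infty(D)$ with $0\le f\le1$.

\smallskip
Finally, for fixed $D$ and $\gamma\in\mathscr P_D$,
\begin{equation}\label{EQ}
\lim_{h\downarrow0}\sup_{s\le T}\P(s<\tau\le s+h)=0\quad\text{uniformly in the coefficients.}
\end{equation}
Indeed, let compact sets $C_n$ exhaust $D$. Then $\P(s<\tau,X_s\notin C_n)\to0$ uniformly: for small $s$ because $X_s$ is close to $X_0$, and for the other $s$ by (F2). From $C_n$, an exit within time $h$ has uniformly small probability as $h\downarrow0$. In particular, $\tau$ has no atoms.

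\subsection{A bilinear gradient estimate}

Objects associated with a second pair $(\bar b,\bar\sigma)$ carry a bar. Let
$$\mathscr C:=\{f\in C(D)\cap L^2(D):|f|\le1\}.$$

\begin{thm}\label{TL}
Let $(b,\sigma)$ and $(\bar b,\bar\sigma)$ satisfy {\bf(A)}, and let $H\ge0$ with $\|H\|_{\tilde L}\le K$. There are $c,\theta>0$, independent of $D$, such that the following holds. For $0\le r<t\le T$, $\gamma\in\mathscr P_D$ and $f\in\mathscr C$, let $\bar p_s$ be the density of $\bar P^{D*}_{r,s}\gamma$, let $u_s:=P^D_{s,t}f$, and let
$$\omega:=\int_D\Big\{\P_{r,x}(\tau\le t)+\E_{r,x}\big[\one_{\{t<\tau\}}|f(X_t)-f(x)|\big]\Big\}\gamma(\mathrm dx)\le2.$$
Then
\begin{equation}\label{BL}
\int_r^t\!\int_D\Big\{|\nabla\bar p_s|+\Big(\frac1{\sqrt{s-r}}+H_s\Big)\bar p_s\Big\}|\nabla u_s|\dd y\dd s\le c\,\omega^\theta,
\end{equation}
and
\begin{equation}\label{DU}
(\bar P^{D*}_{r,t}\gamma-P^{D*}_{r,t}\gamma)(f)=\int_r^t\!\int_D\big\la\bar p(\bar\beta-\beta)-\tfrac12(\bar a-a)\nabla\bar p,\nabla u\big\ra\dd y\dd s.
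\end{equation}
\end{thm}

\begin{rem}
(1) Consequently, on every open set,
$$\|\bar P^D_{r,t}-P^D_{r,t}\|_{L^\infty\to L^\infty}\le c\big(\|\bar a-a\|_\infty+\|\bar\beta-\beta\|_{\tilde L}\big).$$
See \cite{CQHZ} for related stability estimates on $\R^d$.

(2) It is essential that $D$ does not move. Let $\varphi(s)=\sqrt{3s\log\log(1/s)}$, and kill the real process $\sqrt aW_s$ when its modulus reaches $\varphi(s+\delta)$. By the law of the iterated logarithm, the probability of surviving a short fixed time tends, as $\delta\downarrow0$, to zero if $a>3/2$ and to a number close to one if $a<3/2$. So no modulus of continuity in $a$ is valid for all moving domains.
\end{rem}

The proof needs two lemmas. For a measure $\kappa$ on $\R\times\R^d$, let
$$\mathcal G\kappa(s,y):=\int\one_{\{r>s\}}\Gamma(s,y;r,z)\,\kappa(\mathrm dr,\mathrm dz).$$
By (F2), we can fix $c_1>0$ and $\Lambda\ge2\lambda$ such that for all $R>0$,
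\begin{equation}\label{LA}
\begin{aligned}
\Gamma(s,y;r,z)&\ge c_1R^{-d}&&\text{if }R^2\le r-s\le3R^2,\ |y-z|\le2R,\\
\Gamma(s,y;r,z)&\le\tfrac12c_1R^{-d}&&\text{if }|y-z|\ge(\Lambda-1)R.
\end{aligned}
\end{equation}
The total mass of a measure $\nu$ is denoted by $|\nu|$.

\begin{lem}\label{LH}
Let $\nu$ be a finite measure on $\bar B(x,R)\setminus D$ such that
$$\int\nu(\mathrm dz)\int_0^{2R^2}g_\lambda(v,y-z)\dd v\le mR^2,\qquad y\in\bar B(x,\Lambda R).$$
Then for any $s\in\R$ and $y\in\bar B(x,R)$,
$$R^{-d}|\nu|\le c\,m\,\P_{s,y}(\tau\le\zeta),$$
where $\zeta$ is the minimum of $s+2R^2$ and the exit time from $B(x,\Lambda R)$.
\end{lem}

\begin{proof}
Let $w:=\mathcal G(\one_{[s+R^2,s+2R^2]}\mathrm dr\otimes\nu)$. Then $w\le\lambda mR^2$ on $[s,\infty)\times\bar B(x,\Lambda R)$. By \eqref{LA},
$$w(s,y)\ge c_1R^{2-d}|\nu|,\qquad w(\zeta,X_\zeta)\le\tfrac12c_1R^{2-d}|\nu|.$$
Since $w$ solves the backward equation in $\R\times D$, the process $w(r,X_r)$ is a martingale up to $\zeta\wedge\tau_n$, where $\tau_n$ are the exit times from relatively compact open sets exhausting $D$. Thus
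$$\tfrac12c_1R^{2-d}|\nu|\le\lambda mR^2\,\P_{s,y}(\tau_n\le\zeta).$$
Letting $n\to\infty$ proves the lemma.
\end{proof}

In the smooth case, let $u_s=P^D_{s,t}f$ for $s\le t$, and let $\mathbf n$ be the inward normal. Green's formula gives
\begin{equation}\label{RZ}
u_s=P_{s,t}f-\mathcal G\kappa(s,\cdot),\qquad\kappa:=\tfrac12\la a\nabla u,\mathbf n\ra\dd r\dd S\ge0\ \text{ on }(-\infty,t]\times\partial D.
\end{equation}
So $\mathcal G\kappa\le1$. The next lemma shows that $\Gamma$ can be replaced in this bound by a Gaussian kernel of any width. This is where we use that $D$ does not move.

\begin{lem}\label{LW}
In the smooth case, for any $\lambda'>0$ and $x\in\R^d$,
$$\int\one_{\{r>0\}}g_{\lambda'}(r,z-x)\,\kappa(\mathrm dr,\mathrm dz)\le c(\lambda').$$
\end{lem}

\begin{proof}
Let $Q(R):=[-R^2,R^2]\times\bar B(x,R)$, and let $m(R)\le1$ be the supremum of $u$ over $Q(R)\cap\{s\le t\}$. Fix $R\le\sqrt t$ and let $\kappa_0:=\kappa|_{Q(R)}$.

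(a) Start the diffusion at $(s,y)\in Q(\Lambda R)$ with $s<t$. Let $\zeta'$ be the minimum of $t$, $\Lambda^2R^2$ and the exit time from $B(x,\Lambda R)$. Since $\mathcal G(\kappa-\kappa_0)(r,X_r)$ is a supermartingale, \eqref{RZ} gives
$$\mathcal G\kappa_0(s,y)-\E\,\mathcal G\kappa_0(\zeta',X_{\zeta'})\le\E\,u_{\zeta'}(X_{\zeta'})-u_s(y)\le m(\Lambda R).$$
By \eqref{LA}, $\mathcal G\kappa_0(\zeta',X_{\zeta'})\le\frac12c_1R^{-d}|\kappa_0|$, while $\mathcal G\kappa_0(-2R^2,x)\ge c_1R^{-d}|\kappa_0|$. Therefore
\begin{equation}\label{W1}
\tfrac12c_1R^{-d}\kappa(Q(R))\le m(\Lambda R),\qquad\mathcal G\kappa_0\le2m(\Lambda R)\ \text{ on }Q(\Lambda R).
\end{equation}

(b) Let $\nu$ be the spatial projection of $\kappa_0$. It is carried by $\bar B(x,R)\setminus D$. Integrate the second bound in \eqref{W1} over $|s|\le\Lambda^2R^2$, and use (F2), $\Lambda^2-1\ge2\lambda^2$ and $g_{1/\lambda}(\lambda^2v,\cdot)=\lambda^{-d}g_\lambda(v,\cdot)$. This shows that Lemma \ref{LH} applies to $\nu$ with $m=c\,m(\Lambda R)$.

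Let $R\le\sqrt t/\Lambda$ and $(s,y)\in Q(R)$. The time $\zeta$ of that lemma is at most $3R^2<t$, so
$$u_s(y)=\E_{s,y}[\one_{\{\zeta<\tau\}}u_\zeta(X_\zeta)]\le m(\Lambda R)\big(1-\P_{s,y}(\tau\le\zeta)\big)\le m(\Lambda R)-c^{-1}R^{-d}|\nu|.$$
Taking the supremum over $Q(R)$, we get
$$R^{-d}\kappa(Q(R))\le c\,\{m(\Lambda R)-m(R)\}.$$

(c) For $R_j:=\Lambda^{-j}\sqrt t$, the right side telescopes. Together with \eqref{W1} for $j=0$, this gives $\sum_{j\ge0}R_j^{-d}\kappa(Q(R_j))\le c$. Since $g_{\lambda'}(r,z-x)\le c(\lambda')R_j^{-d}$ outside $Q(R_{j+1})$, the integral over $Q(\sqrt t)$ is bounded.

For $|z-x|\ge\sqrt t$ and $0<r\le t$, we have $g_{\lambda'}(r,z-x)\le c(\lambda')g_{2\lambda'}(t,z-x)$. Cover this region by balls of radius $\sqrt t$ centered on a lattice, and apply the first bound in \eqref{W1} at each center. The resulting Gaussian series is bounded by $c(\lambda')$.
\end{proof}

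\begin{proof}[Proof of Theorem \ref{TL}]
For \eqref{BL}, we may take $r=0$. By Jensen's inequality we may take $\gamma=\delta_x$, and by splitting $f=f^+-f^-$ we may take $f\ge0$. By (F4) and Fatou's lemma, it suffices to treat the smooth case. Enlarging $H$ and $K$, we assume $H\ge|\bar\beta-\beta|$. Put
$$\bar\Gamma_s(y):=\bar\Gamma(0,x;s,y),\qquad\Psi_s:=|\nabla\bar\Gamma_s|+(s^{-1/2}+H_s)\bar\Gamma_s.$$

(a) We first show that for $0<r\le t$,
\begin{equation}\label{3G}
\int_0^r\!\int_{\R^d}\Psi_s(y)|\nabla_y\Gamma(s,y;r,z)|\dd y\dd s\le c\,g_{4\lambda}(r,z-x).
\end{equation}
Cut each interval $[2^{-j-1}r,2^{-j}r]$, $j\ge1$, and its mirror image in $r/2$ into eight equal parts. Let $J=[s-\ell,s]$ be one of the parts. Its distance to $\{0,r\}$ is at least $8\ell$. By (F2), (F3) and H\"older's inequality for $H$, the quadratic means of $\Psi$ and of $|\nabla\Gamma(\cdot\,;r,z)|$ over $J\times B(y,\sqrt\ell)$ are at most
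$$\frac c{\sqrt\ell}\Big(\frac\ell s\Big)^{\epsilon}g_{4\lambda}(s,y-x)\qquad\text{and}\qquad\frac c{\sqrt\ell}\Big(\frac\ell{r-s}\Big)^{\epsilon}g_{4\lambda}(r-s,z-y)$$
respectively, for some $\epsilon>0$. Apply the Cauchy--Schwarz inequality and integrate in $y$. Since $s\vee(r-s)\ge r/2$, the contribution of $J$ is at most $c(\ell/r)^\epsilon g_{4\lambda}(r,z-x)$. Summing over $J$ proves \eqref{3G}.

(b) Let $\kappa^*:=\one_{\{r>0\}}\kappa+\delta_t\otimes|f(z)-f(x)|\mathrm dz$. By \eqref{RZ}, for $0\le s<t$,
$$|u_s-f(x)|\le\mathcal G\kappa^*(s,\cdot),\qquad|\nabla u_s|\le\int\one_{\{r>s\}}|\nabla\Gamma(s,\cdot\,;r,z)|\dd\kappa^*,$$
and
$$\mathcal G\kappa^*(0,x)=\E[\one_{\{\tau\le t\}}f(X_t)]+\E|f(X_t)-f(x)|\le2\omega.$$
Choose $\theta\in(0,\frac12)$ with $g_{4\lambda}=g_{1/\lambda}^{2\theta}g_{8\lambda}^{1-2\theta}$. H\"older's inequality, (F2) and Lemma \ref{LW} give
\begin{equation}\label{KS}
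\int g_{4\lambda}(r,z-x)\dd\kappa^*\le c\,\omega^{2\theta}.
\end{equation}
By \eqref{3G}, it follows that
\begin{equation}\label{S}
\int_0^t\!\int_D\Psi|\nabla u|\le c\,\omega^{2\theta}.
\end{equation}

(c) The function $u^2$ and its gradient vanish on $\partial D$, and $(\partial_s+L_s)u^2=\la a\nabla u,\nabla u\ra$. Differentiating $\int_D\bar\Gamma_su_s^2$ gives
$$\int_0^t\!\int_D\bar\Gamma\la a\nabla u,\nabla u\ra=\int\bar\Gamma_tf^2-u_0(x)^2+\int_0^t\!\int_D\big\la\tfrac12(\bar a-a)\nabla\bar\Gamma-\bar\Gamma(\bar\beta-\beta),\nabla u^2\big\ra.$$
The first two terms on the right add up to at most $2\int\bar\Gamma_t|f-f(x)|+2|u_0(x)-f(x)|$. So \eqref{KS} and \eqref{S} yield
\begin{equation}\label{EN}
\int_0^t\!\int_D\bar\Gamma|\nabla u|^2\le c\,\omega^{2\theta}.
\end{equation}
Next, let $h:=\bar p/\bar\Gamma\in[0,1]$. Both densities solve the same forward equation in $D$, and $h=0$ on $\partial D$. Hence
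$$\frac{\mathrm d}{\mathrm ds}\int_D\bar\Gamma h^2=-\int_D\bar\Gamma\la\bar a\nabla h,\nabla h\ra,\qquad\text{so that}\qquad\int_0^t\!\int_D\bar\Gamma|\nabla h|^2\le K.$$
The expression in braces in \eqref{BL} is at most $\Psi+\bar\Gamma|\nabla h|$. Thus \eqref{BL} follows from \eqref{S}, \eqref{EN} and the Cauchy--Schwarz inequality.

(d) In the general case, by (F4), $s\mapsto\int_D\bar p_su_s$ is locally absolutely continuous on $(r,t]$, and its derivative is the inner integral in \eqref{DU}. By (F3) it tends to $\gamma(u_r)$ as $s\downarrow r$. Since \eqref{BL} gives absolute convergence, \eqref{DU} follows.
\end{proof}

From now on we write
$$\Psi(p)_s:=|\nabla p_s|+(s^{-1/2}+H_s)p_s.$$
Fix $t$, and apply \eqref{BL} on $[0,r]$ with terminal function $P^D_{r,t}f\in\mathscr C$. By the equicontinuity in (F3), the corresponding $\omega$ tends to zero with $r$. Hence
\begin{equation}\label{UI}
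\lim_{r\downarrow0}\ \sup_{f\in\mathscr C}\int_0^r\!\int_D\Psi(\bar p)_s\,|\nabla P^D_{s,t}f|\dd y\dd s=0,
\end{equation}
uniformly in the coefficients and in $\gamma$ from any tight subset of $\mathscr P_D$.

\subsection{Two Bismut weights}

The first weight accounts for a change of the initial point. It comes from the localization argument of \cite{Th,TW}, also used in \cite{WZ}, and we include the proof for completeness. For $x\in D$ and $t\in(0,T]$, let $R:=\frac12(\rp(x)\wedge\sqrt t)$. Let
$$\vartheta_s:=1-\int_0^s\frac{R^2\dd r}{(R-|X_r^x-x|)^4}$$
until this process reaches zero, and $\vartheta_s:=0$ afterwards. Define
$$M_t(x,v):=-\int_0^t\vartheta_s'\,\big\la\sigma_s^{-1}(X_s^x)\nabla_vX_s^x,\mathrm dW_s\big\ra .$$

\begin{lem}\label{LB}
Assume {\bf(A)}. For bounded measurable $f$,
$$\nabla_vP^D_{0,t}f(x)=\E[\one_{\{t<\tau\}}f(X_t^x)M_t(x,v)],\qquad\E M_t(x,v)^2\le c|v|^2R^{-2}.$$
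Consequently, for every finite signed measure $\eta$ on $D$,
\begin{equation}\label{LG}
\|P^{D*}_{0,t}\eta\|_{BL}+\sqrt t\,\|P^{D*}_{0,t}\eta\|_{var}\le c\|\eta\|_\rho.
\end{equation}
\end{lem}

\begin{proof}
Let $Z:=\sup_{r<s\le R^2}|X_s-X_r|/(R(s-r))^{1/3}$. By (F2), each moment of $Z$ is bounded by a constant. Clearly $\vartheta$ vanishes by time $R^2$. Suppose $\vartheta_s>0$ and $\delta:=R-|X_s-x|\in(0,R/2]$. Then $s\ge\delta^3/(RZ^3)$, and $R-|X_r-x|\le2\delta$ on the preceding time interval of this length. So $1>R/(16Z^3\delta)$. Hence $\vartheta$ vanishes by the time $\zeta$, the minimum of $R^2$ and the exit time from $B(x,R)$, and
$$\int|\vartheta'|^2\le\sup|\vartheta'|\le cR^{-2}(1+Z)^{12}.$$
With (F1), this proves the moment bound.

Let $u_s=P^D_{s,t}f$. The process $\eps^{-1}\{u_s(X_s^{x+\eps v})-u_s(X_s^x)\}$, stopped at $\zeta$ or when the two paths are $R/2$ apart, is a martingale. By (F1) and (F3), so is its limit $m_s:=\la\nabla u_s(X_s^x),\nabla_vX_s^x\ra$, stopped at $\zeta$. Integration by parts and It\^o's isometry give
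$$m_0=-\E\int_0^\zeta\vartheta'_sm_s\dd s=\E[u_\zeta(X_\zeta)M_t(x,v)]=\E[\one_{\{t<\tau\}}f(X_t)M_t(x,v)].$$

Since $\E M_t=0$, we get $|\nabla u_0(x)|\le cR^{-1}\|\one_{\{t<\tau\}}f(X_t)-f(x)\|_{L^2(\P)}$. If $|f|\le1$, this is at most $c/(\sqrt t\,(\rp(x)\wedge1))$. If also $|\nabla f|\le1$ on $\R^d$, it is at most $c/(\rp(x)\wedge1)$, because $\P(\tau\le t)\le ct/\rp(x)^2$. These two bounds are \eqref{LG}.
\end{proof}

The second weight accounts for a change of the coefficients. As in \cite{BRS}, we read \eqref{DU} as saying that a change of $a$ acts on marginal distributions like a drift proportional to $\nabla\log p$. Under killing, this drift need not be square integrable. It is square integrable, however, along the surviving paths. Let
$$\mathscr H(\gamma):=\int_D\{p_0\log(1+p_0)+|x|p_0\}\dd x\quad\text{if }\gamma=p_0\dd x,\qquad\mathscr H(\gamma):=\infty\quad\text{otherwise}.$$

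\begin{lem}\label{LS}
Assume {\bf(A)}. Let $X_0$ have distribution $\gamma$, and let $p_s$ be the density of $P^{D*}_{0,s}\gamma$. Let $0<r<t$, and let $\Theta$ be a vector field with $|\Theta|\le C(H+|\nabla\log p|)$ on $[r,t]\times D$, where $\|H\|_{\tilde L}<\infty$. Then $\int_r^t\la(\sigma^{-1}\Theta)_s(X_s),\mathrm dW_s\ra$ is well defined and integrable on $\{t<\tau\}$, and for $f\in\mathscr C$,
\begin{equation}\label{SW}
\E\Big[\one_{\{t<\tau\}}f(X_t)\int_r^t\la(\sigma^{-1}\Theta)_s(X_s),\mathrm dW_s\ra\Big]=\int_r^t\!\int_D\la p_s\Theta_s,\nabla P^D_{s,t}f\ra\dd y\dd s.
\end{equation}
If $\mathscr H(\gamma)<\infty$, one may take $r=0$.
\end{lem}

\begin{proof}
(a) Let $h_s:=P^D_{s,t}1$. We claim that
\begin{equation}\label{FI}
\int_r^t\!\int_Dh\,\frac{|\nabla p|^2}p<\infty.
\end{equation}
In the smooth case, let $\varphi(p):=p\log(p+\delta)$ with $0<\delta<1$. Then $(p+\delta)^{-1}\le\varphi''\le p^{-1}$ and $0\le p\varphi'-\varphi\le p$. Integration by parts gives
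$$\frac{\mathrm d}{\mathrm ds}\int u\varphi(p)=-\frac12\int u\varphi''\la a\nabla p,\nabla p\ra+\int(p\varphi'-\varphi)\la\beta,\nabla u\ra+\int up\varphi''\la\beta,\nabla p\ra.$$
We have $\iint p|\nabla u|^2\le K$ by It\^o's isometry, and $\iint p|\beta|^2\le c$ by (F2). So, letting $\delta\downarrow0$, for any $x_0\in\R^d$,
$$\int_r^t\!\int u\frac{|\nabla p|^2}p\le c\Big(1+\int p_r\log(1+p_r)+\int p_t\log^-p_t\Big),\qquad\int p_t\log^-p_t\le c+\int|y-x_0|p_t.$$
For $\gamma=\delta_{x_0}$, (F2) bounds the right side by $c(1+\log(T/r))$. By convexity of $p\mapsto|\nabla p|^2/p$, the left side has this bound for every $\gamma$. By (F2) and Jensen's inequality, it is also at most $c(1+\mathscr H(\gamma))$. Now (F4) and Fatou's lemma, with $f\uparrow1$, prove \eqref{FI}. Likewise, \eqref{BL} gives $\int_r^t\int p|\Theta||\nabla h|<\infty$.

(b) Let $\Q:=\one_{\{t<\tau\}}\P$, whose density process is $\one_{\{s<\tau\}}h_s(X_s)$. Under $\Q$, the variable $X_s$ has density $h_sp_s$, and $\tilde W:=W-\int_0^\cdot(\sigma^*\nabla\log h)_s(X_s)\dd s$ is a Brownian motion. The stochastic integral in \eqref{SW} equals
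$$\int_r^t\la(\sigma^{-1}\Theta)_s(X_s),\mathrm d\tilde W_s\ra+\int_r^t\la\Theta,\nabla\log h\ra_s(X_s)\dd s.$$
By (a), the first term is in $L^2(\Q)$ and the second in $L^1(\Q)$. With $u_s=P^D_{s,t}f$, the bounded $\Q$-martingale with terminal value $f(X_t)$ is $(u/h)_s(X_s)$. Hence the left side of \eqref{SW} is
$$\int_r^t\!\int_Dhp\Big\la\Theta,\nabla\frac uh+\frac uh\nabla\log h\Big\ra=\int_r^t\!\int_D\la p\Theta,\nabla u\ra.\qedhere$$
\end{proof}

\section{Gradient estimate and Bismut formula for killed DDSDEs}

We return to \eqref{E}, with $a=\sigma\sigma^*$ and $\beta=b-\frac12\dv_xa$. A \emph{flow} is a measurable family $(\eta_t)_{t\in(0,T]}$ of finite signed measures on $D$. Let
$$[\eta]:=\sup_{t\in(0,T]}\big\{\|\eta_t\|_{BL}+\sqrt t\,\|\eta_t\|_{var}\big\}.$$

\subsection{Gradient estimate}

\begin{enumerate}
\item[\bf(B)] \emph{For every $\mathscr P_D$-valued flow $\nu$, the pair $(b_t(\cdot,\nu_t),\sigma_t(\cdot,\nu_t))$ satisfies {\bf(A)} with the same constants. Moreover, for some $H\ge0$ with $\|H\|_{\tilde L}\le K$,}
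\begin{align*}
\|a_t(x,\mu)-a_t(x,\nu)\|&\le K\|\mu-\nu\|_{BL},\\
|\beta_t(x,\mu)-\beta_t(x,\nu)|&\le H_t(x)\|\mu-\nu\|_{BL}+K\|\mu-\nu\|_{var}.
\end{align*}
\end{enumerate}

\begin{thm}\label{TG}
Assume {\bf(B)}. Then \eqref{E} has a unique solution for every initial value, and there is a constant $c$, independent of $D$, such that for all $t\in(0,T]$ and $\gamma,\bar\gamma\in\mathscr P_D$,
\begin{equation}\label{GR}
\|P_t^{D*}\gamma-P_t^{D*}\bar\gamma\|_{BL}+\sqrt t\,\|P_t^{D*}\gamma-P_t^{D*}\bar\gamma\|_{var}\le c\,\|\gamma-\bar\gamma\|_\rho .
\end{equation}
\end{thm}

\begin{rem}
(1) For distribution free noise, the condition on $\beta$ covers both types of Lipschitz condition used for the gradient estimates in \cite[Section 3]{WZ}. Unlike \cite{WZ}, we do not include a drift term of linear growth; this makes no difference when $D$ is bounded. In general, {\bf(B)} involves $\dv_xa$, and thus a mixed derivative of $a$ in $(x,\mu)$.

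(2) The weight $\rp\wedge1$ cannot be dropped from a bound valid for all open sets. For Brownian motion outside $\bar B(0,r)\subset\R^3$, we have $P^D_{0,t}1(ry)\to1-|y|^{-1}$ as $r\downarrow0$.

(3) The norm $\|\cdot\|_{BL}$ in the condition on $a$ cannot be replaced by $\|\cdot\|_{var}$; compare \cite{Zh}. On $D=\R$, take $b=0$ and $\sigma_t(\mu)=\varphi(\mu([-\sqrt t,\sqrt t]))$. For a suitable Lipschitz function $\varphi$ with values in $[1,2]$, both $W$ and $2W$ are solutions.
\end{rem}

Fix $\gamma$. For a $\mathscr P_D$-valued flow $\nu$, let $\Phi_t\nu$ be the killed distribution at time $t$ of the SDE with initial distribution $\gamma$ and coefficients frozen at $\nu$. Solutions of \eqref{E} correspond to fixed points of $\Phi$. To get constants independent of $D$, we measure time by the mass which has been killed.

\begin{lem}\label{LC}
There are constants $\delta,\epsilon_0\in(0,1)$ and $A\ge1$ with the following property. Let $0=t_0<\dots<t_n=T$ satisfy
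\begin{equation}\label{PA}
t_{i+1}-t_i+(\Phi_{t_i}\nu)(D)-(\Phi_{t_{i+1}}\nu)(D)\le\delta,\qquad0\le i<n,
\end{equation}
and define
$$N_t(\cdot):=\|\cdot\|_{BL}+\epsilon_0\sqrt t\,\|\cdot\|_{var},\qquad\tn\eta:=\max_{1\le i\le n}A^{-i}\sup_{t\le t_i}N_t(\eta_t).$$
Then $\tn{\Phi\bar\nu-\Phi\nu}\le\frac12\tn{\bar\nu-\nu}$ for every $\mathscr P_D$-valued flow $\bar\nu$.
\end{lem}

\begin{proof}
Let $\eta=\bar\nu-\nu$ and $m(t):=\sup_{s\le t}N_s(\eta_s)$, with $m(0)=0$. Let $P^D$ and $\bar P^D$ be the semigroups frozen at $\nu$ and $\bar\nu$. For $r=t_i<t\le t_{i+1}$,
$$\Phi_t\bar\nu-\Phi_t\nu=\bar P^{D*}_{r,t}(\Phi_r\bar\nu-\Phi_r\nu)+(\bar P^{D*}_{r,t}-P^{D*}_{r,t})\Phi_r\nu.$$
By Theorem \ref{TL} on $[0,r]$, the first term has total variation at most $c\,m(r)/\epsilon_0$. Put
$$e:=\sup_{r<s\le t}\{\|\eta_s\|_{BL}+\sqrt{s-r}\,\|\eta_s\|_{var}\}.$$
By Theorem \ref{TL} on $[r,t]$, the second term has total variation at most $ce$. Its $BL$ norm is at most $c\delta^{\theta/2}e$. Indeed, it suffices to test with compactly supported functions on $\R^d$, and for these \eqref{PA} gives $\omega\le c\sqrt\delta$.

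Now $e\le m(t)/\epsilon_0$. Since $t(s-r)\le s(t-r)$ for $r\le s\le t$, also $\epsilon_0\sqrt t\,e\le(\epsilon_0\sqrt T+\sqrt\delta)m(t)$. Therefore
$$N_t(\Phi_t\bar\nu-\Phi_t\nu)\le\frac c{\epsilon_0}m(t_i)+c\Big(\frac{\delta^{\theta/2}}{\epsilon_0}+\epsilon_0+\sqrt\delta\Big)m(t_{i+1}).$$
Choose first $\epsilon_0$ and then $\delta$ so that the last coefficient is at most $\frac14$, and take $A\ge4c/\epsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TG}]
By \eqref{EQ}, some partition satisfies \eqref{PA} for all $\nu$ simultaneously. So $\Phi$ is a contraction of a complete metric space and has a unique fixed point $\mu$. By (F1), this gives existence and uniqueness.

Next, choose a partition adapted to $\nu=\mu$ only. The function $t\mapsto t-\mu_t(D)$ is continuous and increases by at most $T+1$. So we can take $n\le1+(T+1)/\delta$, and then
\begin{equation}\label{NE}
c^{-1}[\eta]\le\tn\eta\le[\eta]
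\end{equation}
with $c$ independent of $D$ and $\gamma$. Let $\bar\mu_t:=P_t^{D*}\bar\gamma$, and let $\bar P^D$ be frozen at $\bar\mu$. Then
$$\bar\mu_t-\mu_t=\bar P^{D*}_{0,t}(\bar\gamma-\gamma)+\Phi_t\bar\mu-\Phi_t\mu.$$
By \eqref{LG} and Lemma \ref{LC}, $\tn{\bar\mu-\mu}\le c\|\bar\gamma-\gamma\|_\rho+\frac12\tn{\bar\mu-\mu}$. With \eqref{NE}, this proves \eqref{GR}.
\end{proof}

\subsection{Bismut formula}

\begin{enumerate}
\item[\bf(C)] \emph{{\bf(B)} holds, and there are jointly measurable functions $a'_t(x,\mu,y)$ and $\beta'_t(x,\mu,y)$, bounded in $y\in D$, such that for each $(t,x,\mu)$,}
$$a_t(x,\nu)-a_t(x,\mu)=(\nu-\mu)\big(a'_t(x,\mu,\cdot)\big)+o(\|\nu-\mu\|_{var}),$$
\emph{and likewise for $\beta$. Moreover, for all finite signed measures $\eta$ on $D$,}
$$\|\eta(a'_t(x,\mu,\cdot))\|\le K\|\eta\|_{BL},\qquad|\eta(\beta'_t(x,\mu,\cdot))|\le H_t(x)\|\eta\|_{BL}+K\|\eta\|_{var}.$$
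\end{enumerate}

Fix $\gamma\in\mathscr P_D$. Let $X$ solve \eqref{E}, let $p_t$ be the density of $\mu_t=P_t^{D*}\gamma$, and freeze the coefficients at $\mu$. In particular, $\sigma_s$, $P^D_{s,t}$ and $M_t$ now refer to the frozen SDE. For a signed measure $\eta$, define
$$\Theta_s[\eta](x):=\eta\big(\beta'_s(x,\mu_s,\cdot)\big)-\tfrac12\,\eta\big(a'_s(x,\mu_s,\cdot)\big)\nabla\log p_s(x).$$
Let $\phi:D\to\R^d$ satisfy $|\phi|/(\rp\wedge1)\in L^1(\gamma)$, and let $\psi$ be a bounded function with $\gamma(\psi)\le0$. For small $\eps>0$, let $\gamma^\eps\in\mathscr P_D$ be the restriction to $D$ of
$$\big((1+\eps\psi)\gamma\big)\circ({\rm id}+\eps\phi)^{-1}.$$
The case $\psi=0$ corresponds to the intrinsic derivative, and $\phi=0$ to the extrinsic one.

\begin{thm}\label{TB}
Assume {\bf(C)}. For every $t\in(0,T]$, the limit
$$\eta_t:=\lim_{\eps\downarrow0}\frac{P_t^{D*}\gamma^\eps-P_t^{D*}\gamma}\eps$$
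exists in total variation. For every bounded measurable $f$,
\begin{equation}\label{BF}
\eta_t(f)=\lim_{r\downarrow0}\E\bigg[\one_{\{t<\tau\}}f(X_t)\Big\{\psi(X_0)+M_t(X_0,\phi(X_0))+\int_r^t\big\la(\sigma_s^{-1}\Theta_s[\eta_s])(X_s),\mathrm dW_s\big\ra\Big\}\bigg],
\end{equation}
uniformly in $|f|\le1$. The flow $\eta$ is the only solution of this linear equation with $[\eta]<\infty$, and the Picard iterates converge to it geometrically. Moreover,
$$[\eta]\le c\int_D\Big(|\psi|+\frac{|\phi|}{\rp\wedge1}\Big)\dd\gamma$$
with $c$ independent of $D$ and $\gamma$.
\end{thm}

\begin{rem}
The limit in $r$ is needed because $|\nabla\log p_s|$ is of order $s^{-1/2}$ when $\gamma$ is a Dirac measure. If $\mathscr H(\gamma)<\infty$ and the bound on $\beta'$ holds without the total variation term, Lemma \ref{LS} allows one to put $r=0$ in \eqref{BF}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{TB}]
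(a) For a flow $\zeta$ with $[\zeta]<\infty$ and $f\in\mathscr C$, let
$$(\mathscr R_t\zeta)(f):=\int_0^t\!\int_D\la p_s\Theta_s[\zeta_s],\nabla P^D_{s,t}f\ra\dd y\dd s.$$
We have $|p_s\Theta_s[\zeta_s]|\le c[\zeta]\Psi(p)_s$. By Lemma \ref{LS} and \eqref{UI}, $\mathscr R_t\zeta$ is a finite signed measure, namely the total variation limit as $r\downarrow0$ of the measures given by \eqref{SW}.

Split the time integral at $t_i$, and apply \eqref{BL} on $[0,t_i]$ and on $[t_i,t]$. The two parts obey the same bounds as the two terms in the proof of Lemma \ref{LC}. Hence, for the norm in \eqref{NE},
\begin{equation}\label{RC}
\tn{\mathscr R\zeta}\le\tfrac12\tn\zeta.
\end{equation}
Let
$$\xi_t(f):=\int_D(\psi P^D_{0,t}f+\nabla_\phi P^D_{0,t}f)\dd\gamma.$$
By Lemma \ref{LB}, equation \eqref{BF} reads $\eta=\xi+\mathscr R\eta$, and $[\xi]\le c\int(|\psi|+|\phi|/(\rp\wedge1))\dd\gamma$. By \eqref{RC}, its unique solution is $\sum_{n\ge0}\mathscr R^n\xi$, which obeys the stated bound. It remains to identify this series with the derivative.

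(b) Let $\eps\downarrow0$ along a sequence. Then $(\gamma^\eps)$ is tight in $D$. For a test function $f$ of the norm $\|\cdot\|_\rho$, we have $|f(x+v)-f(x)|\le4|v|/(\rp(x)\wedge1)$ for all $x\in D$ and $v\in\R^d$. So $\|\gamma^\eps-\gamma\|_\rho=O(\eps)$. Let $\mu_t^\eps:=P_t^{D*}\gamma^\eps$, with density $p_t^\eps$, and let $\eta^\eps:=(\mu^\eps-\mu)/\eps$. By \eqref{GR}, $\sup_\eps[\eta^\eps]<\infty$.

We claim that if vector fields $V^\eps$ tend to zero locally in measure and satisfy
$$|V^\eps|\le C\{\Psi(p^\eps)+\Psi(p)\},$$
then for each $t$,
\begin{equation}\label{CP}
\sup_{f\in\mathscr C}\int_0^t\!\int_D|V_s^\eps||\nabla P^D_{s,t}f|\dd y\dd s\longrightarrow0.
\end{equation}
By \eqref{UI}, it suffices to consider $[r,t]$ with $r>0$. The densities $p^\eps_r$ are uniformly bounded and converge to $p_r$ in $L^1$, hence in $L^2$. By {\bf(B)} and (F4), $\Psi(p^\eps)\to\Psi(p)$ in $L^2([r,t]\times D)$. So $V^\eps\to0$ in this space.

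On $[r,t]\times B(z,1)$, Caccioppoli's inequality for $H_0^1$ solutions and (F2) give
$$\|\nabla P^D_{\cdot,t}f\|_{L^2}\le c,\qquad\|V^\eps\|_{L^2}\le C(r)\int{\rm e}^{-|z-x|}(\gamma^\eps+\gamma)(\mathrm dx).$$
Sum over a lattice of centers $z$. By tightness, the distant centers contribute uniformly little. This proves \eqref{CP}.

(c) Call a sequence of flows $\zeta^\eps$ \emph{null} if $\sup_\eps[\zeta^\eps]<\infty$ and $\|\zeta^\eps_t\|_{var}\to0$ for each $t>0$. By \eqref{RC} and \eqref{CP}, $\mathscr R$ maps null sequences to null sequences. By \eqref{DU},
$$\eta^\eps=\xi^\eps+\mathscr R\eta^\eps+o^\eps,\qquad\xi_t^\eps:=\frac{P^{D*}_{0,t}(\gamma^\eps-\gamma)}\eps,\qquad o^\eps_t(f):=\int_0^t\!\int_D\la V^\eps_s,\nabla P^D_{s,t}f\ra\dd y\dd s,$$
where
$$V_s^\eps:=p_s^\eps\,\frac{\beta_s(\cdot,\mu_s^\eps)-\beta_s(\cdot,\mu_s)}\eps-\frac{a_s(\cdot,\mu_s^\eps)-a_s(\cdot,\mu_s)}{2\eps}\nabla p_s^\eps-p_s\Theta_s[\eta_s^\eps].$$
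Since $\|\mu^\eps_s-\mu_s\|_{var}=O(\eps/\sqrt s)$, assumption {\bf(C)} and the convergence of $p^\eps$ show that \eqref{CP} applies to $V^\eps$. Together with \eqref{BL}, this shows that $o^\eps$ is null. The sequence $\xi^\eps-\xi$ is null by \eqref{LG}, the equicontinuity of the gradients in (F3), and dominated convergence. By \eqref{RC},
$$\eta^\eps-\sum_{n\ge0}\mathscr R^n\xi=\sum_{n\ge0}\mathscr R^n(\xi^\eps-\xi+o^\eps)$$
is then null as well.
\end{proof}

\section{Propagation of chaos}

\begin{enumerate}
\item[\bf(D)] \emph{For some $k:\R^d\times\R^d\to\R^m$,}
$$b_t(x,\mu)=b_t^{(0)}(x)+\hat b_t\big(x,\mu(k(x,\cdot))\big),\qquad\sigma_t(x,\mu)=\hat\sigma_t\big(x,\mu(k(x,\cdot))\big).$$
\emph{The $C_b^2$ norms of $k,\hat b_t,\hat\sigma_t$ and the norm of $b^{(0)}$ in $L^{q_*}([0,T];L^{p_*}(\R^d))$ are at most $K$, and $K^{-1}I\le\hat\sigma\hat\sigma^*\le KI$.}
\end{enumerate}
This implies {\bf(C)} with a larger constant. The kernel $k$ need not vanish on $\partial D$, so dependence on $\mu(D)$ is included. Consider the particle system
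\begin{equation}\label{PS}
\mathrm dX_t^j=b_t(X_t^j,\mu_t^N)\dd t+\sigma_t(X_t^j,\mu_t^N)\dd W_t^j,\qquad\mu_t^N:=\frac1N\sum_{j=1}^N\one_{\{t<\tau_j\}}\delta_{X_t^j},
\end{equation}
where $\tau_j$ is the exit time of $X^j$ from $D$, the $W^j$ are independent Brownian motions, and the $X_0^j$ are independent with distribution $\gamma$.

If $b^{(0)}=0$, then between successive exit times \eqref{PS} is an SDE with Lipschitz coefficients, so it is well-posed. In general it is weakly well-posed by Girsanov's theorem, since (F2) in $\R^{Nd}$ gives Khasminskii's estimate for $\int_0^T|b_t^{(0)}(X_t^j)|^2\dd t$. Let
$$Z_t^j:=(X_t^j,\one_{\{t<\tau_j\}})\in E:=\R^d\times\{0,1\},$$
and let $Z_t:=(X_t,\one_{\{t<\tau\}})$ for the solution of \eqref{E}. We call the second component the \emph{label}, and write $\mathscr L$ for the distribution of a random variable.

\begin{thm}\label{TP}
Assume {\bf(D)}, $\gamma(D)=1$ and $\mathscr H(\gamma)<\infty$. There is a constant $C$, depending only on $d,m,T,K,p_*,q_*$ and an upper bound for $\mathscr H(\gamma)$, such that for every open set $D$, $N\ge2$ and $t\in[0,T]$,
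\begin{equation}\label{PC}
\sup_{|f|\le1}\E|\mu_t^N(f)-\mu_t(f)|^2+\big\|\mathscr L_{(Z_t^1,\dots,Z_t^N)}-\mathscr L_{Z_t}\otimes\mathscr L_{(Z_t^2,\dots,Z_t^N)}\big\|_{var}^2\le C\,\frac{\log N}N.
\end{equation}
\end{thm}

\begin{rem}
(1) By exchangeability and induction, \eqref{PC} gives, for $n\le N$,
$$\|\mathscr L_{(Z_t^1,\dots,Z_t^n)}-\mathscr L_{Z_t}^{\otimes n}\|_{var}\le n\sqrt{CN^{-1}\log N}.$$
We do not know whether the logarithm or the condition $\mathscr H(\gamma)<\infty$ can be removed.

(2) Without killing, Fisher information bounds and entropy comparisons are established tools for propagation of chaos. See \cite{FHM,JW,La23}, and \cite{GGP} for distribution dependent noise. Two ingredients are added here. One is the noise on the labels. The other is a comparison of one particle with all the others, in a divergence which only requires the limiting logarithmic gradient to be square integrable.
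\end{rem}

\subsection{Soft killing}

We first replace the boundary by a killing rate $0\le V\in C_b^\infty(\R^d)$: the label of particle $j$ is set to $0$ at rate $V(X_t^j)$. Given any $\mathscr P_{\R^d}$-valued flow $\mu$, let $Z'$ be a single particle, killed in the same way, with coefficients frozen at $\mu$. Let $\mu_t'$ be the distribution of its position on the event that its label is $1$. Let $\pi_0(x)$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$.

\begin{prp}\label{PP}
Assume {\bf(D)}, with all coefficients in $C_b^\infty$ in the space variables, uniformly in time. Let the $Z_0^j$ be independent and distributed as $Z_0'$. Suppose that their density on $E$, divided by $\pi_0$, is in $C_b^\infty$ and bounded away from zero, and let $\gamma$ be its spatial marginal. Then the left side of \eqref{PC}, with $(Z',\mu')$ in place of $(Z,\mu)$, is at most
$$C\Big(\frac{\log N}N+\sup_{s\le T}\|\mu_s'-\mu_s\|_{BL}^2\Big),$$
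where $C$ is as in Theorem \ref{TP}. In particular, $C$ does not depend on $V$.
\end{prp}

\begin{proof}
We may assume that $N$ is large. Write $z_j=(x_j,\chi_j)\in E$, and integrate with respect to Lebesgue measure times counting measure. Each density below, divided by $\prod_j\pi_0(x_j)$, is bounded away from zero and has bounded spatial derivatives of all orders. This justifies the integrations by parts.

Let $a_j,b_j$ be the coefficients of particle $j$ as functions on $E^N$, and let $\beta_j:=b_j-\frac12\dv_ja_j$. Let $\Pi_j^v$ be the operator on densities which resamples $\chi_j$ from the Bernoulli distribution with mean $v$. The density $F$ of $(Z^1,\dots,Z^N)$ solves
$$\partial_tF=\sum_j\dv_j\big(\tfrac12a_j\nabla_jF-\beta_jF\big)+\sum_jV(x_j)(\Pi_j^0-I)F.$$

(a) \emph{Noisy labels.} Let $\eps:=N^{-4}$ and $\bar\eps:=\eps/(1-\eps)$. Let $\mathsf T$ be the operator which sets each label to $1$, independently, with probability $\eps$. On one label,
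$$\mathsf Tw(1)=w(1)+\eps w(0),\qquad\mathsf Tw(0)=(1-\eps)w(0).$$
It commutes with spatial derivatives, and $\mathsf T\Pi_j^0=\Pi_j^\eps\mathsf T$. Put $\tilde F:=\mathsf TF$, which is symmetric in the particles, and
$$\mathcal I:=\int\frac{|\nabla_1\tilde F|^2}{\tilde F}.$$

For $S\subset\{j:\chi_j=1\}$, let $\chi^S$ be $\chi$ with the labels in $S$ set to zero. Since $F\ge0$,
\begin{equation}\label{DM}
\bar\eps^{|S|}\tilde F(\chi^S)\le\tilde F(\chi).
\end{equation}
For a multiplier $A$ and one label,
$$\mathsf T(Aw)(1)=A(1)\mathsf Tw(1)+\bar\eps\{A(0)-A(1)\}\mathsf Tw(0),\qquad\mathsf T(Aw)(0)=A(0)\mathsf Tw(0).$$
Taking tensor products gives
$$\mathsf T(Aw)(\chi)=\sum_{S\subset\{j:\chi_j=1\}}\bar\eps^{|S|}A_S(\chi)\,\mathsf Tw(\chi^S),\qquad A_S(\chi):=\sum_{S'\subset S}(-1)^{|S\setminus S'|}A(\chi^{S'}).$$
Here $A_\emptyset=A$ and $\|A_S\|_\infty\le2^{|S|}\|A\|_\infty$. By \eqref{DM} and the triangle inequality,
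$$\|\mathsf T(Aw)-A\mathsf Tw\|_{L^2(1/\tilde F)}\le\big\{(1+2\sqrt{\bar\eps})^N-1\big\}\|A\|_\infty\|\mathsf Tw\|_{L^2(1/\tilde F)},$$
and the factor in braces is at most $c/N$. Apply this with $(A,w)=(a_j,\nabla_jF)$ and $(A,w)=(\beta_j-b^{(0)}(x_j),F)$, noting that $b^{(0)}(x_j)$ commutes with $\mathsf T$. We obtain
\begin{equation}\label{FT}
\begin{gathered}
\partial_t\tilde F=\sum_j\dv_j\big(\tfrac12a_j\nabla_j\tilde F-\beta_j\tilde F+e_j\tilde F\big)+\sum_jV(x_j)(\Pi_j^\eps-I)\tilde F,\\
\int|e_j|^2\tilde F\le cN^{-2}(1+\mathcal I).
\end{gathered}
\end{equation}

(b) \emph{Fisher information.} Let $\pi:=\pi_0\otimes{\rm Bernoulli}(\eps)$ and
$$\mathcal E:=\frac1N\int\tilde F\log\frac{\tilde F}{\pi^{\otimes N}}\ge0.$$
The jump part of \eqref{FT} is a Markov generator preserving $\pi^{\otimes N}$, so it does not increase $\mathcal E$, whatever $V$ is. Since $\nabla\log\pi_0$ is bounded,
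$$\mathcal E'\le-\frac{\mathcal I}{4K}+c+c\int\big(|e_1|^2+|b^{(0)}(x_1)|^2\big)\tilde F.$$
The $x_1$-marginal of $\tilde F$ has Fisher information at most $\mathcal I$. So the Gagliardo--Nirenberg inequality gives
$$\int|b_t^{(0)}(x_1)|^2\tilde F\le c\|b_t^{(0)}\|_{L^{p_*}}^2\,\mathcal I^{d/p_*}.$$
By Young's inequality, $2p_*/(p_*-d)<q_*$ and $\mathcal E(0)\le c+\mathscr H(\gamma)+\log(1/\eps)$, we get
\begin{equation}\label{IN}
\int_0^T\mathcal I\dd t\le C\log N.
\end{equation}

Let $\mathsf M$ flip the first label with probability $\frac13$. Its inverse has norm $3$ on $L^1$. Let $q$ be the density of $Z'$, and put $\tilde q:=\mathsf Tq$, $\hat q:=\mathsf M\tilde q$ and $\hat\eps:=(1+\eps)/3$. The coefficients $a^\mu,\beta^\mu$ of $Z'$ do not depend on its label, and $\mathsf M\Pi_1^\eps=\Pi_1^{\hat\eps}\mathsf M$. Hence
$$\partial_t\hat q=\dv\big(\tfrac12a^\mu\nabla\hat q-\beta^\mu\hat q\big)+V(\Pi_1^{\hat\eps}-I)\hat q.$$
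The same entropy argument, now with $\hat\eps\in[\frac13,\frac23]$, gives
\begin{equation}\label{JN}
\int_0^T\mathcal J\dd t\le C,\qquad\mathcal J:=\int\frac{|\nabla\hat q|^2}{\hat q}.
\end{equation}

(c) \emph{Removing the first particle.} Let $a_j^\circ,\beta_j^\circ$ be $a_j,\beta_j$ evaluated at $\chi_1=0$. They differ from $a_j,\beta_j$ by at most $c/N$. They do not depend on $\chi_1$, and for $j\ge2$ they do not depend on $x_1$ either. Define the forward Markov generator
$$\mathscr A w:=\sum_j\dv_j\big(\tfrac12a_j^\circ\nabla_jw-\beta_j^\circ w\big)+V(x_1)(\Pi_1^{\hat\eps}-I)w+\sum_{j\ge2}V(x_j)(\Pi_j^\eps-I)w.$$
In \eqref{FT}, absorb the differences of the coefficients into $e_j$, and then apply $\mathsf M$. By Jensen's inequality, $\hat F:=\mathsf M\tilde F$ satisfies
$$\partial_t\hat F=\mathscr A\hat F+\sum_j\dv_j(\hat e_j\hat F),\qquad\int|\hat e_j|^2\hat F\le cN^{-2}(1+\mathcal I).$$
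Let $G:=\int\hat F\dd z_1=\int\tilde F\dd z_1$ and $Q:=\hat q\otimes G$. Then
$$\partial_tQ=\mathscr AQ+\sum_j\dv_j(\bar e_jQ),$$
where
$$\bar e_1:=\tfrac12(a^\mu-a_1^\circ)\nabla\log\hat q-(\beta^\mu-\beta_1^\circ),\qquad\bar e_j:=\frac1G\int\hat e_j\hat F\dd z_1\quad(j\ge2).$$
For $j\ge2$, Jensen's inequality gives $\int|\bar e_j|^2Q\le\int|\hat e_j|^2\hat F$.

We compare $\hat F$ and $Q$ through the triangular discrimination
$$\Delta:=\int\frac{(\hat F-Q)^2}{\hat F+Q}=\int\varphi(r)\,Q,\qquad r:=\frac{\hat F}Q,\qquad\varphi(r):=\frac{(r-1)^2}{r+1}.$$
We have $\Delta(0)=0$. Since $\varphi$ is convex, the common jump part does not increase $\Delta$. Therefore
\begin{align*}
\Delta'&\le-\sum_j\int\varphi''(r)\Big\{\tfrac12\la a_j^\circ\nabla_jr,\nabla_jr\ra+r\la\hat e_j-\bar e_j,\nabla_jr\ra\Big\}Q\\
&\le\frac K2\sum_j\int r^2\varphi''(r)|\hat e_j-\bar e_j|^2Q.
\end{align*}
Now $r^2\varphi''(r)=8r^2/(1+r)^3\le8(1\wedge r)$. So $\hat e_j$ may be integrated against $\hat F$, and $\bar e_j$ against $Q$. This gives
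\begin{equation}\label{DE}
\Delta'\le\frac cN(1+\mathcal I)+c\int|\bar e_1|^2Q.
\end{equation}

(d) \emph{Closing the estimate.} Let $\mu^\circ:=N^{-1}\sum_{j\ge2}\chi_j\delta_{x_j}$. For $|f|\le1$, put
$$f_0(x,\chi):=\chi f(x)-\int\chi f\,\tilde q,\qquad Y:=\frac1N\sum_{j\ge2}f_0(z_j).$$
Since $\tilde F$ is symmetric and $\int f_0\tilde q=0$,
$$\int Y^2G\le\frac cN+\Big|\int f_0(z_1)Y\tilde F\Big|=\frac cN+\Big|\int\big((\mathsf M^{-1})^*f_0\big)(z_1)\,Y\,(\hat F-Q)\Big|\le\frac cN+c\Big(\Delta\int Y^2G\Big)^{1/2}.$$
In the last step we used that both $\hat F$ and $Q$ have marginal $G$. Since $Y=\mu^\circ(f)-\mu'_t(f)+O(1/N)$, it follows that
\begin{equation}\label{LN}
\int|\mu^\circ(f)-\mu_t'(f)|^2G\le c(N^{-1}+\Delta).
\end{equation}
By {\bf(D)},
$$\|a^\mu-a_1^\circ\|+|\beta^\mu-\beta_1^\circ|\le c|(\mu^\circ-\mu_t)(k(x_1,\cdot))|+c|(\mu^\circ-\mu_t)(\nabla_xk(x_1,\cdot))|.$$
As $Q$ is a product, we may apply \eqref{LN} for each fixed $x_1$. Then \eqref{DE} becomes
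$$\Delta'\le\frac cN(1+\mathcal I)+c(1+\mathcal J)\Big(\frac1N+\Delta+\|\mu_t'-\mu_t\|_{BL}^2\Big).$$
By \eqref{IN}, \eqref{JN} and Gronwall's inequality, $\Delta$ has the bound stated in the proposition. The proposition now follows from \eqref{LN} and
$$\|\tilde F-\tilde q\otimes G\|_{L^1}\le3\sqrt{2\Delta},$$
because $\mathsf T$ changes some label with probability at most $N\eps=N^{-3}$.
\end{proof}

\subsection{Proof of Theorem \ref{TP}}

We may fix $N\ge3$. Let $\mu$ be the flow of \eqref{E}. The supremum in \eqref{PC} may be restricted to continuous $f$. So the left side is lower semicontinuous under weak convergence of $\mathscr L_{(Z_t^1,\dots,Z_t^N)}$ and $\mathscr L_{Z_t}$. It therefore suffices to approximate these distributions by those in Proposition \ref{PP}, in such a way that $\sup_s\|\mu_s'-\mu_s\|_{BL}\to0$.

(a) Approximate $b^{(0)}$ in $L^{q_*}(L^{p_*})$ by smooth compactly supported functions. By Girsanov's theorem and Khasminskii's estimate, the path distributions of the particle system and of the frozen SDE converge in total variation. So we may assume that all coefficients are bounded and Lipschitz.

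For a fixed rate $V\in C_b^\infty$, the softly killed processes are stable under mollification of $k,\hat b,\hat\sigma$, by the usual Lipschitz estimates. They are also stable under total variation approximation of the initial distribution $\gamma\otimes\delta_1$, which can be carried out keeping $\mathscr H\le\mathscr H(\gamma)+1$. Hence Proposition \ref{PP} holds without its additional smoothness and positivity assumptions.

(b) Choose $0\le V_n\in C_b^\infty$ with $V_n=0$ on $\{\rp\ge2/n\}$ and $V_n=n^3$ on $\{\rp\le1/n\}$. After hitting $D^c$, a particle stays in the latter set for a time $n^{-5/2}$ with probability tending to one. So, with probability tending to one,
\begin{equation}\label{SK}
\inf\{s:\rp(X_s)\le2/n\}\le\text{soft killing time}\le\tau+n^{-5/2}.
\end{equation}
For the single frozen particle, the soft killing time thus tends to $\tau$ in probability. By \eqref{EQ}, $\mathscr L_{Z_s'}\to\mathscr L_{Z_s}$ in total variation, uniformly in $s$.

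(c) For the interacting system, we must allow for simultaneous exits, since the first killing changes the coefficients of the other particles. For fixed labels $\chi$, the positions form a diffusion $Y$ in $\R^{Nd}$ with bounded Lipschitz coefficients, to which Section 2 applies. Let $O_j:=\{\mathbf x\in\R^{Nd}:x_j\in D\}$. Call $\mathbf x\in\partial O_j$ \emph{regular} if Wiener's series
$$\sum_iR_i^{2-Nd}\,{\rm Cap}\big(\bar B(\mathbf x,R_i)\setminus O_j\big),\qquad R_i=\Lambda^{-i},$$
diverges, where Cap is the Newtonian capacity. This does not depend on $\Lambda>1$. We need two facts.

First, as the starting point tends to a regular point, the exit time of $Y$ from $O_j$ tends to zero in probability. Indeed, apply Lemma \ref{LH} to the equilibrium measure of $\bar B(\mathbf x,R_i)\setminus O_j$. It shows that from $\bar B(\mathbf x,R_i)$, the probability of leaving $O_j$ no later than $B(\mathbf x,R_{i-1})$ is at least a constant times the $i$-th term of the series. The claim follows by the strong Markov property.

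Second, $Y$ a.s.\ does not hit irregular points at times after its start. By Wiener's criterion and Kellogg's theorem \cite{PoS}, these points form a set of zero capacity. Suppose that $Y$, started at $(s,\mathbf x)$, hits a compact set $C\not\ni\mathbf x$ before $T$ with positive probability, and let $\varkappa$ be the distribution of the hitting time and place on this event. Then
$$\int\one_{\{r<s'\}}\Gamma(r,z;s',y)\,\varkappa(\mathrm dr,\mathrm dz)\le\Gamma(s,\mathbf x;s',y).$$
Integrating over $s'\le T+1$ and using (F2), we see that the spatial projection of $\varkappa$ has bounded Newtonian potential on $C$. So ${\rm Cap}(C)>0$.

(d) Fix $t$ and $U\in C_b(E^N)$. Let $w_n(s,\mathbf x,\chi)$ be the expectation of $U$ at time $t$ for the system with rate $V_n$, started from $(\mathbf x,\chi)$ at time $s<t$. Define $w$ in the same way for \eqref{PS}, particles on $\partial D$ being killed at once. Call $(\mathbf x,\chi)$ \emph{admissible} if, whenever $\chi_j=1$, the point $\mathbf x$ lies in $O_j$ or is a regular point of $\partial O_j$. We claim that
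\begin{equation}\label{WC}
w_n(s_n,\mathbf x_n,\chi)\to w(s,\mathbf x,\chi)\quad\text{if }(s_n,\mathbf x_n)\to(s,\mathbf x),\ s<t,\text{ and }(\mathbf x,\chi)\text{ is admissible}.
\end{equation}
We use induction on the number of living particles. If there are none, \eqref{WC} is the Feller property.

Suppose that some living particle is on $\partial D$. By \eqref{SK} and the first fact in (c), the first soft killing time tends to $s$ in probability. With probability tending to one, the killed particle is one of those on $\partial D$. Removing it does not change $w(s,\mathbf x,\chi)$, so \eqref{WC} follows from the induction hypothesis.

Suppose that all living particles are in $D$. By (F3), the transition probabilities of $Y$ are continuous in total variation. So the diffusions started at $(s_n,\mathbf x_n)$ and at $(s,\mathbf x)$ can be coupled to coincide after a time $s+o(1)$, with probability tending to one. Let $\tau_*$ be the first exit time of a living particle in the second diffusion. By \eqref{SK}, the first soft killing time tends to $\tau_*$ in probability, and with probability tending to one the killed particle is on $\partial D$ at time $\tau_*$. We have $\P(\tau_*=t)=0$ by \eqref{EQ}, and $(Y_{\tau_*},\chi)$ is admissible on $\{\tau_*<t\}$ by the second fact in (c). The strong Markov property and the induction hypothesis give \eqref{WC}.

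Integrating \eqref{WC} at $s=0$ against $\gamma^{\otimes N}$ yields the required weak convergence. This completes the proof.\qed

\end{document}
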